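\documentclass[11pt,reqno]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[algoruled,lined,longend,linesnumbered]{algorithm2e}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\nb}{\mathcal{N}}
\newcommand{\sk}{\mathcal{S}}
\newcommand{\rd}{\mathcal{R}}

\begin{document}

\title{Strong recursive skeletonization with rank bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Strong recursive skeletonization is a fast direct solver whose complexity
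estimates rest on an unproved assumption: that the far-field blocks keep a low
numerical rank as fill-in accumulates.
We prove this for quadtrees with the standard near field of eight neighbors,
provided that the boxes are visited in a certain order with six colors.
If a coercive matrix and its inverse have far-field ranks at most $r$ at a
sufficient accuracy, then skeletons of size $O(Lr)$ suffice, where $L$ is the
depth of the tree.
Up to another factor $L$, the condition on the inverse is also necessary.
It follows that the method reaches accuracy $\eps$ in
$N\,\mathrm{polylog}(N/\eps)$ operations for coercive planar integral equations
of the second kind, for planar finite element matrices, and for the simple layer
operator on polyhedral surfaces.
\end{abstract}

\section{Introduction}

Let $z_1,\ldots,z_N$ be points in the unit square, and let
\begin{equation}\label{e:sys}
Au=f
\end{equation}
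be a linear system with one unknown attached to each point.
We have in mind a discretized integral equation on a planar domain or on a
surface, so that $A$ is dense, but its blocks between well separated groups of
points have low numerical rank.
A \emph{fast direct solver} uses this structure to compute an approximate
factorization of $A$.
The \emph{strong recursive skeletonization} (RS-S) of \citet{MHDY17} does so in
one pass through a quadtree, from the leaves to the root.
In each box it selects a few \emph{skeleton} unknowns that account for the
interaction with the far field, and it eliminates the others.
The method underlies the solvers of \citet{SGOR23}, \citet{LCMB24},
\citet{LCDL26} and \citet{YM26}.
It is closely related to the inverse fast multipole method
\citep{AD14,CPD17}, and to the sparse solvers of \citet{PCD17} and \citet{SO18}.

The cost of RS-S is governed by the sizes of the skeletons.
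Elimination in a box couples its neighbors with each other, and two neighbors
on opposite sides of the box lie in each other's far field.
So the blocks that have to be compressed are not blocks of $A$.
They contain \emph{fill-in}, which depends on the skeletons chosen earlier, at
all finer levels.
A rank bound that is allowed to grow by a constant factor from one level to the
next gives only a power of $N$.
For this reason \citet{MHDY17} state their complexity bound under an
assumption on the ranks.
In their study of planar problems, \citet{LCMB24} point out that the usual rank
estimates do not apply to the updated blocks, and check the ranks
experimentally.
The complexity statement in the recent work of \citet{LCDL26} is still
conditional on bounded ranks.

The rigorous results known to us are of a different kind.
For the inverse fast multipole method, \citet{GA23} show that the fill-in is
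rank deficient at the leaf level.
Inverses and exact triangular factors of many Galerkin matrices are known to
have low-rank far-field blocks, cf.\ \citet{BH03}, \citet{Beb07} and
\citet{FMP15,FMP16}.
These results concern the elimination of whole clusters of unknowns, whereas
RS-S eliminates in every box a subspace that depends on the computation so far.
\citet{SSO21} prove near-linear complexity for another algorithm, an incomplete
Cholesky factorization with a prescribed sparsity pattern.

In this paper we remove the rank assumption for quadtrees.
We keep the tree, the near field, and the compression and elimination steps of
RS-S, and we use the freedom to choose the order of the boxes within a level.
Theorem~\ref{t:main} says that in a suitable order, the skeleton sizes exceed
the far-field ranks of $A$ and $A^{-1}$ by at most a multiple of the depth of
the tree.
Theorem~\ref{t:converse} is a converse.
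Together they show that, for coercive and polynomially conditioned matrices,
RS-S can reach high accuracy with polylogarithmic skeletons if and only if $A$
and $A^{-1}$ have polylogarithmic far-field ranks.
The results concern exact arithmetic, and the skeleton sizes are either
prescribed or controlled by a tolerance that changes from stage to stage.
We do not treat octrees or arbitrary orders.

The proof has two ingredients.
The first is that the fill-in between a box and its far field can be computed
from a subset of the earlier eliminations.
Its rank is then controlled by the skeleton sizes along any ``wall'' that
encloses the box.
The second is a coloring for which every box has a wall made of boxes of
smaller color.
The recursion for the ranks therefore has depth six, however deep the tree is.

In \S\ref{s:general} we fix the notation and describe the algorithm.
The first ingredient is developed in \S\ref{s:local} and \S\ref{s:sep}, and
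\S\ref{s:rank} contains the coloring and the main theorem.
In \S\ref{s:inverse} we prove the converse and verify the hypotheses in three
examples.
The last section lists some questions that remain open.

\section{Generalities}\label{s:general}

We write $\|\cdot\|$ for the Euclidean and spectral norms, and
$\sigma_1\geq\sigma_2\geq\ldots$ for singular values, continued by zeros.
We often use the inequalities
$\sigma_{i+j+1}(B+B')\leq\sigma_{i+1}(B)+\sigma_{j+1}(B')$ and
$\sigma_j(XBY)\leq\|X\|\sigma_j(B)\|Y\|$.
Distances in the plane are taken in the maximum norm.

\subsection{Boxes}
A \emph{box} of level $\ell\in\{0,\ldots,L\}$ is a square
$2^{-\ell}([i,i+1)\times[j,j+1))$ with integers $i$ and $j$.
We say that it lies in \emph{column} $i$ and \emph{row} $j$ of that level.
Boxes of level $L$ are \emph{leaves}, and $[0,1)^2$ is the \emph{root}.
It is convenient to let the boxes of each level tile the whole plane. Empty
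boxes cost nothing.
Two boxes \emph{touch} if their closures meet.
The \emph{neighbors} of $b$ are the eight other boxes of its level that touch
it.
We denote by $\nb(b)$ the union of $b$ and its neighbors, and by
$F(b)=\R^2\setminus\nb(b)$ the \emph{far field}.
The \emph{ring} $F_2(b)$ is the union of the sixteen boxes of the same level
that surround $\nb(b)$.

Only the leaf containing $z_n$ matters, so we may place $z_n$ at its center.
For $X,Y\subseteq\R^2$, let $\C^X$ be the space of vectors supported on the
indices $n$ with $z_n\in X$, let $1_X$ be the coordinate projection onto it, and
let $B[Y,X]$ be the submatrix of $B$ with rows in $Y$ and columns in $X$.

\subsection{The linear system}
We assume that $A\in\C^{N\times N}$ is normalized and coercive:
\begin{equation}\label{e:coercive}
\|A\|\leq1,\qquad
\operatorname{Re}\langle Av,v\rangle\geq\kappa^{-1}\|v\|^2
\quad(v\in\C^N).
\end{equation}
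For a Hermitian positive definite matrix of norm one, $\kappa$ can be taken to
be the condition number.
Let $r\geq1$ be an integer such that no leaf contains more than $r$ points, and
let $\delta\geq0$.
The distribution of the points is otherwise arbitrary.
We make two hypotheses, for every box $b$.
\begin{enumerate}
\item[(H1)]
There is a matrix $\Phi_b$ with at most $r$ rows such that
\[
\|B[F(b),b]x\|\leq\|\Phi_bx\|+\delta\|x\|
\qquad\text{for all $x\in\C^b$ and $B\in\{A,A^*\}$}.
\]
\item[(H2)]
$\sigma_{r+1}(B[F(b),b])\leq\delta$ for $B\in\{A^{-1},(A^*)^{-1}\}$.
\end{enumerate}
The matrix $\Phi_b$ is the \emph{proxy matrix} of $b$, and we take it to be zero
if $F(b)$ contains no points.
Restricting to $\ker\Phi_b$, we see that (H1) implies the bound in (H2) for
$B\in\{A,A^*\}$.
Conversely, that bound implies (H1) with $2r$ in place of $r$.
The algorithm makes no use of (H2), which enters only the analysis.

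\subsection{Schur complements}
Let $W$ be a subspace, and let the columns of $E$ be a basis of $W$.
If $E^*BE$ is invertible, we set
\[
G_W(B)=E(E^*BE)^{-1}E^*,\qquad S_W(B)=B-BG_W(B)B .
\]
The \emph{Schur complement} $S_W(B)$ and its adjoint annihilate $W$.
Suppose that $\operatorname{Re}\langle Bv,v\rangle\geq\alpha\|v\|^2$ for all
$v$, with $\alpha>0$.
Then $\|G_W(B)\|\leq1/\alpha$ for every $W$, and with $\tilde v=v-G_W(B)Bv$ we
have
\begin{equation}\label{e:energy}
S_W(B)v=B\tilde v,\qquad
\langle S_W(B)v,v\rangle=\langle B\tilde v,\tilde v\rangle .
\end{equation}
We need three standard identities, for coercive $B$ and $B'$.
If the columns of $Y$ are an orthonormal basis of $W^\perp$, then block
inversion gives
\begin{equation}\label{e:dual}
S_W(B)=Y(Y^*B^{-1}Y)^{-1}Y^* .
\end{equation}
If $W'=W\oplus\operatorname{ran}E'$ with $E'$ injective, and $G=G_W(B)$, it also
gives
\begin{equation}\label{e:enlarge}
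G_{W'}(B)-G=(I-GB)E'\,\bigl(E'^*S_W(B)E'\bigr)^{-1}E'^*(I-BG).
\end{equation}
In particular, $\rank(S_{W'}(B)-S_W(B))\leq\dim W'-\dim W$.
Finally,
\begin{equation}\label{e:perturb}
S_W(B)-S_W(B')=\bigl(I-B'G_W(B')\bigr)(B-B')\bigl(I-G_W(B)B\bigr).
\end{equation}
Indeed, the right hand side equals
$(I-B'G_W(B'))S_W(B)-S_W(B')(I-G_W(B)B)$, and the products $G_W(B')S_W(B)$ and
$S_W(B')G_W(B)$ vanish.

\subsection{The algorithm}
An \emph{interpolative decomposition} (ID) of a matrix $M$ with $n$ columns is a
partition of the column indices into a skeleton $\sk$ and a redundant set $\rd$,
together with a matrix $T\in\C^{\sk\times\rd}$.
Its \emph{residual} is $\|M_\rd-M_\sk T\|$.
We use the following result of \citet{GE96}.
For a given $k$, the strong rank-revealing QR factorization with parameter $2$
produces an ID with $\#\sk=k$, $|T_{ij}|\leq2$, and residual at most
$(1+4k(n-k))^{1/2}\sigma_{k+1}(M)$.
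If $k$ exceeds the rank of $M$, we replace it by the rank.
In all cases
\begin{equation}\label{e:id}
\#\sk\leq k,\qquad\|T\|\leq n,\qquad
\|M_\rd-M_\sk T\|\leq(n+1)\sigma_{k+1}(M).
\end{equation}
If $M$ has $O(n)$ rows, the cost is $O(n^3\log 2n)$.

RS-S maintains a set of \emph{active} indices and an \emph{active matrix} on
this set.
It visits the levels in the order $L,L-1,\ldots,0$, and we write $c\prec b$ if
$c$ is visited before $b$.
Let $A_b$ be the active matrix just before the visit to $b$.
Let $V_b$ and $V_b^+$ be the spans of the active coordinate vectors $e_n$ just
before and just after the visit.

\vspace{2mm}
\begin{algorithm}[H]
Declare all indices active, with active matrix $A$\;
\For{each box $b$, in the given order}{
Compute an ID $(\sk_b,\rd_b,T)$, on the active indices of $b$, of
\[
M_b=\begin{pmatrix}A_b[F_2(b),b]\\ A_b^*[F_2(b),b]\\ \Phi_b\end{pmatrix},
\]
taking $\sk_b=\varnothing$ at the root\;
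Set $R_b=\operatorname{span}\{e_n-\sum_{m\in\sk_b}T_{mn}e_m:n\in\rd_b\}$, and
deactivate $\rd_b$\;
With $\Pi$ the projection of $V_b$ onto $R_b$ along $V_b^+$, set
$A_b'=A_b-1_{F(b)}A_b\Pi-\Pi^*A_b1_{F(b)}$\;\nllabel{a:drop}
Take the compression of $S_{R_b}(A_b')$ to $V_b^+$ as the new active
matrix\;\nllabel{a:elim}
}
\caption{Strong recursive skeletonization}\label{a:rss}
\end{algorithm}
\vspace{2mm}

This is the algorithm of \citet{MHDY17}, written in terms of subspaces.
Line~\ref{a:drop} discards the two blocks that couple $R_b$ with the far field,
and line~\ref{a:elim} is a step of block Gaussian elimination.
We denote the size of the discarded blocks by
\[
d_b=\max\bigl\{\|1_{F(b)}Bx\|:\ x\in R_b,\ \|x\|\leq1,\ B\in\{A_b,A_b^*\}\bigr\}.
\]

\section{Locality of the elimination}\label{s:local}

For a set $D$ of visited boxes, let $W_D=\bigoplus_{c\in D}R_c$.
At any moment, let $\mathcal V$ be the set of visited boxes.
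Then $\C^N$ is the direct sum of $W_{\mathcal V}$ and the span of the active
coordinate vectors.
Let $J$ be the projection onto the latter along the former, and let $J_c$ be
this projection just before the visit to $c$.
We define
\[
\Delta_c=J_c^*(A_c'-A_c)J_c,\qquad
U_c=J_c^*A_c'\,G_{R_c}(A_c')\,A_c'J_c .
\]
The matrix $J_c^*S_{R_c}(A_c')J_c$ is the new active matrix, pulled back by the
new projection.
So by induction, with $A_{\mathrm{act}}$ the current active matrix,
\begin{equation}\label{e:backward}
\tilde A:=A+\sum_{c\in\mathcal V}\Delta_c
=\sum_{c\in\mathcal V}U_c+J^*A_{\mathrm{act}}J .
\end{equation}
In other words, the algorithm is an exact elimination for $\tilde A$.
At termination $J=0$, and $\tilde A$ is the matrix represented by the computed
factors.

\begin{lemma}\label{l:basic}
The following hold for every visited box $c$.
\begin{enumerate}[a)]
\item
$\rank U_c\leq\dim R_c$.
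Both $U_c$ and $U_c^*$ annihilate $\C^{F(c)}$, and also $R_{c'}$ for
$c'\prec c$.
\item
$\langle\Delta_cu,v\rangle=0$ for $u,v\in V_c^+$.
\item
If $\|T\|\leq\tau-1$ for all IDs used so far, then
$\|\Delta_c\|\leq4\tau^{2L+2}d_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rank bound is clear, and $J_c$ annihilates $R_{c'}$ for $c'\prec c$.
Each box $c'\prec c$ lies either in $\nb(c)$ or in $F(c)$, so $J_c$ maps
$\C^{F(c)}$ into itself.
In $A_c'$ there is no coupling between $R_c$ and the active vectors in $F(c)$.
This gives a).
Part b) holds because $\Pi$ vanishes on $V_c^+$.
For c), note that $J$ is a product of at most $L+1$ factors, one for each level.
Each factor is block diagonal, with blocks of the form $I$ or
$(x_\sk,x_\rd)\mapsto(x_\sk+Tx_\rd,0)$.
Hence $\|J\|\leq\tau^{L+1}$ at all times.
Since $\Pi J_c$ is the difference of two successive projections $J$, its norm is
at most $2\tau^{L+1}$, and the bound follows from line~\ref{a:drop}.
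\end{proof}

It follows from \eqref{e:backward} and b) that the active entries are entries of
$A-\sum_{c\prec b}U_c$.
By a), a term $U_c$ with $c\prec b$ can contribute to the block $[F(b),b]$ only
if $\nb(c)$ meets both $b$ and $F(b)$.
This forces $c$ to be a neighbor of $b$, because for a box $c$ of a finer level
the set $\nb(c)$ is too small.
Thus, on active indices,
\begin{equation}\label{e:fill}
A_b[F(b),b]=\Bigl(A-\sum_{c\in D}U_c\Bigr)[F(b),b]
\end{equation}
for \emph{any} set $D$ of earlier boxes that contains all earlier neighbors of
$b$.
Let $F'(b)\subseteq F_2(b)$ be the union of those boxes of the ring that touch
an earlier neighbor of $b$.
Outside $F'(b)$, the rows of $A_b[F(b),b]$ are rows of $A$.
The same statements hold for the adjoints.

We want to recognize the right hand side of \eqref{e:fill} as a Schur
complement.
Call a set $D$ of boxes \emph{closed} if, whenever $c\in D$, it contains every
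box $c'\prec c$ that touches $c$.
A closed set contains all descendants of its members.
So $W_D$ is the direct sum of the spaces $W_D\cap\C^c$ over the maximal boxes
$c$ of $D$, with respect to inclusion, and $W_D\cap\C^c$ has codimension
$\#\sk_c$ in $\C^c$.

\begin{lemma}[Closed sets]\label{l:closed}
Suppose that at some moment the matrix $\tilde A$ in \eqref{e:backward} is
coercive.
Then for every closed set $D\subseteq\mathcal V$,
\[
S_{W_D}(\tilde A)=\tilde A-\sum_{c\in D}U_c .
\]
Moreover, the pivot block of the next elimination is invertible.
\end{lemma}

\begin{proof}
Let $c\in\mathcal V\setminus D$ and $c'\in D$.
If $c\prec c'$, then $c$ does not touch $c'$ and is not larger than $c'$, so
$c'\subseteq F(c)$.
Hence by Lemma~\ref{l:basic} a), whichever of the two boxes comes first, $U_c$
and $U_c^*$ annihilate $R_{c'}$.
The last term of \eqref{e:backward} and its adjoint annihilate $W_D$ too.
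With $U=\sum_{c\in D}U_c$ and $E$ a basis of $W_D$, we get $UE=\tilde AE$ and
$E^*U=E^*\tilde A$.
Now $E^*UE$ is invertible and $\rank U\leq\dim W_D$.
Wedderburn's rank reduction formula therefore gives $U=UE(E^*UE)^{-1}E^*U$,
which is the first claim.

For $D=\mathcal V$ we obtain
$J^*A_{\mathrm{act}}J=S_{W_{\mathcal V}}(\tilde A)$.
By \eqref{e:energy} the active matrix is coercive, and hence so is its
compression to the next space $R_b$.
This compression is not changed by line~\ref{a:drop}.
\end{proof}

\section{Separated sets}\label{s:sep}

We say that $X\subseteq\R^2$ is \emph{separated from} $Y\subseteq\R^2$ if there
is a nonempty set $Z$ of at most five points such that
\begin{equation}\label{e:sep}
|x-y|\geq\tfrac19\dist(x,Z)\qquad(x\in X,\ y\in Y).
\end{equation}
The two sets are allowed to touch at the points of $Z$.
The usual partition of a hierarchical matrix, graded toward $Z$, shows that this
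costs only a factor $L$.

\begin{lemma}\label{l:whitney}
There is an absolute integer constant $C_1$ such that, with $\rho=C_1(L+1)r$,
\[
\sigma_{\rho+1}(B[Y,X])\leq\sqrt N\,\delta
\]
whenever $X$ is separated from $Y$ and $B$ is one of $A$, $A^{-1}$ or their
adjoints.
\end{lemma}

\begin{proof}
Call a box $c$ \emph{small} if its side is at most $\dist(c,Z)/18$.
Partition the root into the maximal boxes among the small boxes and the leaves.
The parent of a member is not small, so there are $O(1)$ members on each level.
If a small box $c$ meets $X$, then $Y\subseteq F(c)$ by \eqref{e:sep}, and
$B[Y,X\cap c]$ is within $\delta$ of a matrix of rank at most $r$.
The other members are leaves and contribute at most $r$ columns each.
At most $N$ members contain a point, and their errors occupy disjoint columns.
\end{proof}

The next lemma bounds the far-field rank of a Schur complement, when nothing is
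known about the eliminated space on either side of a wall.
Its last step is the nullity theorem of \citet{FM86}, in a quantitative form.
Passing from the inverse to Schur complements is also the approach of
\citet{Beb07}.

\begin{lemma}[Cut]\label{l:cut}
Let the plane be the disjoint union of $P$, $Q$ and $\Omega$, and let
$\Sigma\subseteq\R^2$.
Suppose that $P$ is separated from $Q$, and that $O=\Omega\setminus\Sigma$ is
separated from $\Sigma$.
Let
\[
W=W_P\oplus\C^{\Omega\cap\Sigma}\oplus W_Q,
\]
where $W_P\subseteq\C^{P\cap\Sigma}$ and $W_Q\subseteq\C^{Q\cap\Sigma}$ are
arbitrary subspaces.
If $\|\tilde A-A\|\leq\eta\leq1/(2\kappa)$, then
\[
\sigma_{2\rho+1}\bigl(S_W(\tilde A)[Q\cap\Sigma,P\cap\Sigma]\bigr)
\leq10\kappa^4(\eta+N\delta).
\]
\end{lemma}

\begin{proof}
We have $\|\tilde A\|\leq2$ and $\|G_W(\tilde A)\|\leq2\kappa$, so
\eqref{e:perturb} gives
\begin{equation}\label{e:cut1}
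\|S_W(\tilde A)-S_W(A)\|\leq(1+4\kappa)(1+\kappa)\eta\leq10\kappa^2\eta .
\end{equation}

Next we complete the wall, by passing to $W^+=W\oplus\C^O$.
Let
\[
B_0=A[\Sigma,\Sigma],\qquad B_1=B_0-A[\Sigma,O]\,A[O,O]^{-1}A[O,\Sigma].
\]
Since $W\subseteq\C^\Sigma$, we have $S_W(A)[\Sigma,\Sigma]=S_W(B_0)$.
Eliminating $O$ first, we also have $S_{W^+}(A)[\Sigma,\Sigma]=S_W(B_1)$.
By \eqref{e:energy}, the matrix $B_1$ is coercive with constant $1/\kappa$, and
clearly $\|B_1\|\leq2\kappa$.
Lemma~\ref{l:whitney}, applied to $A[\Sigma,O]$, yields
$\sigma_{\rho+1}(B_0-B_1)\leq\kappa\sqrt N\delta$.
Thus by \eqref{e:perturb},
\begin{equation}\label{e:cut2}
\sigma_{\rho+1}\bigl((S_W(A)-S_{W^+}(A))[\Sigma,\Sigma]\bigr)
\leq(1+\kappa)(1+2\kappa^2)\kappa\sqrt N\delta\leq6\kappa^4\sqrt N\delta .
\end{equation}

Finally, $W^+=W_P\oplus\C^\Omega\oplus W_Q$.
So its orthogonal complement has an orthonormal basis $Y=(Y_P,Y_Q)$, with $Y_P$
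supported in $P$ and $Y_Q$ in $Q$.
Write $\Gamma=Y^*A^{-1}Y$ in the corresponding blocks.
By \eqref{e:dual}, both $\Gamma^{-1}$ and $\Gamma_{QQ}^{-1}$ have the norm of a
Schur complement of $A$, which is at most $1+\kappa\leq2\kappa$.
Moreover,
\[
(\Gamma^{-1})_{QP}=-\Gamma_{QQ}^{-1}\,\Gamma_{QP}\,(\Gamma^{-1})_{PP},
\qquad
\Gamma_{QP}=Y_Q^*A^{-1}Y_P .
\]
Lemma~\ref{l:whitney}, applied to $A^{-1}[Q,P]$, and \eqref{e:dual} now give
\begin{equation}\label{e:cut3}
\sigma_{\rho+1}\bigl(S_{W^+}(A)[Q,P]\bigr)\leq4\kappa^2\sqrt N\delta .
\end{equation}
It remains to add \eqref{e:cut1}, \eqref{e:cut2} and \eqref{e:cut3}.
\end{proof}

\section{Rank bounds}\label{s:rank}

We now specify the order.
The rows of each level are divided into three \emph{classes} by their index $j$
modulo $3$, and the class and the parity of the column determine the
\emph{color} of a box:
\begin{center}
\begin{tabular}{c|cc|cc}
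class & even level & odd level & even column & odd column\\\hline
I   & $j\equiv1$ & $j\equiv1$ & color 1 & color 2\\
II  & $j\equiv2$ & $j\equiv0$ & color 3 & color 4\\
III & $j\equiv0$ & $j\equiv2$ & color 5 & color 6
\end{tabular}
\end{center}
A \emph{stage} consists of all boxes of one level and one color.
On each level the colors are visited in increasing order, and the order within a
stage is arbitrary.
Boxes of the same stage do not touch.
We number the stages consecutively by $s=1,\ldots,6L+6$.

With $\rho$ from Lemma~\ref{l:whitney}, set $k_*=4\rho+(8L+9)r$ and
\[
k_1=r,\qquad k_\chi=21^{\chi-1}k_*\quad(2\leq\chi\leq6),\qquad k=k_6 .
\]
Thus $k=O((L+1)r)$, with an absolute constant.
Let also
\[
\tau=1+\min\{N,4k\},\qquad\Theta=400N\kappa^4\tau^{2L+3}.
\]
For a box $b$ of color $\chi$ in stage $s$, we call an ID of $M_b$
\emph{acceptable} if
\[
\#\sk_b\leq k_\chi,\qquad\|T\|\leq\tau-1,\qquad
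\text{its residual is at most }\tfrac13\Theta^s\delta .
\]

\begin{theorem}\label{t:main}
Let $A$ satisfy \eqref{e:coercive}, \emph{(H1)} and \emph{(H2)}, and suppose
that $\eps:=\Theta^{6L+7}\delta\leq1$.
Run Algorithm~\ref{a:rss} in the order above.
\begin{enumerate}[a)]
\item
Let $b$ be a box of color $\chi$.
If all earlier IDs were acceptable, then the ID \eqref{e:id} of $M_b$ with
target rank $k_\chi$ is acceptable, and the pivot block of $b$ is invertible.
\item
If all IDs are acceptable, then the computed factorization $\tilde A$ satisfies
\[
\|A-\tilde A\|\leq\frac{\eps}{2\kappa},\qquad\|I-\tilde A^{-1}A\|\leq\eps .
\]
\item
In that case the factorization takes $O(N(L+1)k^3\log k)$ arithmetic operations,
and $O(N(L+1)k^2)$ evaluations of entries of $A$ and of the proxy matrices.
Storing it, and applying $\tilde A^{-1}$ to a vector, cost $O(Nk)$.
\end{enumerate}
\end{theorem}

So one may either prescribe the ranks $k_\chi$, or raise the target rank in each
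box until the residual meets the tolerance $\Theta^s\delta/3$.
In the second case it is a conclusion that the rank never exceeds $k_\chi$.
If $\delta=0$, the factorization is exact.
The amplification factor $\Theta^{6L+7}$ is large, but in the applications $r$
depends only on $\log(1/\delta)$.

\begin{corollary}\label{c:polylog}
Consider a family of matrices satisfying \eqref{e:coercive}, with
$L=O(\log N)$ and $\kappa\leq N^{O(1)}$.
Suppose that for every $\delta\in(0,1)$, \emph{(H1)} and \emph{(H2)} hold with
$r=O(\log^q(N/\delta))$, and that entries of $A$ and $\Phi_b$ can be computed in
$\mathrm{polylog}(N/\delta)$ operations.
Then for every $\eps\in(0,1)$, RS-S achieves $\|I-\tilde A^{-1}A\|\leq\eps$ with
skeletons of size
\[
O\bigl(\log N\,(\log^3N+\log(1/\eps))^q\bigr),
\]
in $N\,\mathrm{polylog}(N/\eps)$ operations.
\end{corollary}

\begin{proof}
Since $\tau\leq N+1$, we have $\log\Theta^{6L+7}=O(\log^3N)$, whatever the value
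of $r$.
So we can choose $\delta$ with $\log(1/\delta)=O(\log^3N+\log(1/\eps))$.
\end{proof}

To prove the theorem, we construct a wall around each box $b$ of color
$\chi\geq2$.
Let $\ell$ be the level of $b$.
The reflection $y\mapsto-y$ sends row $j$ to row $-1-j$, so it fixes class~I and
exchanges the patterns of the even and odd levels.
A vertical shift by three rows of level $\ell$ preserves the classes on all
levels $\geq\ell$.
We may therefore assume that rows $1,2,3$ of level $\ell$ have classes I, II,
III, and that $b$ lies in one of them, in column $i$.
We use the side of $b$ as the unit of length, so that row $j$ of level $\ell$ is
$\R\times[j,j+1)$.
Row $3$ consists of the rows $6$ and $7$ of level $\ell+1$, which we denote by
$3^-$ and $3^+$.
\emph{They have classes II and I, respectively.}

The other property of the coloring that we need is this.
If row $j$ of some level has class I, then so do the two adjacent rows $2j-1$
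and $2j+2$ of the next level.
Let us continue outward, taking each time the adjacent row of half the height.
We get two infinite sequences of rows of class I, which we call the lower and
the upper \emph{fringe} of the original row.
Each fringe has the same total height as that row.
Rows of level greater than $L$ are used here only as subsets of the plane.

For $\chi\in\{2,3,4\}$, we define a \emph{stack} of consecutive rows:
\begin{itemize}
\item
for $\chi=2$ and $\chi=3$, it consists of row $1$ and its two fringes;
\item
for $\chi=4$, it consists of the lower fringe of row $1$, the rows
$1,2,3^-,3^+$, and the upper fringe of $3^+$.
\end{itemize}
Let $\Sigma$ be the closure of the union of the stack.
Let $D$ be the set of all boxes that belong to a stage before that of $b$ and
are contained in a single row of the stack.
For $\chi\in\{5,6\}$, let $\Sigma=\R^2$, and let $D$ consist of all boxes of the
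earlier stages.

\begin{lemma}[Stacks]\label{l:stack}
The set $D$ is closed and contains all earlier neighbors of $b$.
\end{lemma}

\begin{proof}
The claim is clear for $\chi\geq5$, so let $\chi\leq4$.
The earlier neighbors of $b$ lie in row $1$ if $\chi\leq3$, and in rows $1$ and
$2$ if $\chi=4$. So they belong to $D$.

Let $c\in D$ lie in a stack row $\varrho$ of level $\lambda$, and let
$c'\prec c$ touch $c$.
Then $c'$ belongs to an earlier stage than $c$, and its level is at least
$\lambda$.
Suppose that $c'$ does not lie in $\varrho$, and let $\varrho'$ be the next row
of the stack on the side of $c'$.
The level of $\varrho'$ is at most $\lambda+1$.
So $c'\subseteq\varrho'$, unless $\varrho'$ has level $\lambda+1$ while $c$ and
$c'$ both have level $\lambda$.
But the level increases from $\varrho$ to $\varrho'$ only if $\varrho$ has
class I, or if $\varrho$ is row $2$ and $\varrho'=3^-$.
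In both cases $c'$ would lie in a row of a higher class than $c$, which
contradicts $c'\prec c$.
\end{proof}

\begin{lemma}[Walls]\label{l:wall}
There are sets $P$, $Q$ and $\Omega$ that, together with $\Sigma$, satisfy the
geometric hypotheses of Lemma~\ref{l:cut} and have the following properties.
\begin{enumerate}[a)]
\item
$b\subseteq P\cap\Sigma$ and $F'(b)\subseteq Q\cap\Sigma$.
\item
Every maximal box of $D$ lies in $P$, in $Q$, or in $\Omega$.
Those in $\Omega$ consist of at most $4L$ boxes of color $1$, and at most ten
further boxes, all of color less than $\chi$.
\item
The part of $\Omega\cap\Sigma$ not covered by these boxes lies in at most four
leaves.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose an interval $[y_0,y_1)$ and a set $H$ of heights as follows.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$\chi$ & row of $b$ & $\Sigma$ & $[y_0,y_1)$ & $H$\\\hline
$2$ & $1$ & $\R\times[0,3]$ & $[-1,4)$ & $\{0,3\}$\\
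$3$ & $2$ & $\R\times[0,3]$ & $[2,4)$ & $\{3\}$\\
$4$ & $2$ & $\R\times[0,9/2]$ & $[2,11/2)$ & $\{9/2\}$\\
$5,6$ & $3$ & $\R^2$ & $[3,4)$ & $\varnothing$
\end{tabular}
\end{center}
Next we define a width $w(y)\in[0,1]$ for $y\in[y_0,y_1)$.
For $\chi\leq4$, it is the height of the stack row at $y$ if there is one, and
$\dist(y,H)$ otherwise.
We put $w=1/2$ for $\chi=5$, and $w=1$ for $\chi=6$.
The wall $\Omega$ consists of two \emph{sides}
\[
\{(x,y):y_0\leq y<y_1,\ \ i\pm1\leq x<i\pm1+w(y)\},
\]
the \emph{floor} $[i-1,i+2)\times[y_0-1,y_0)$, and the \emph{ceiling}
$[i-1,i+2)\times[y_1,y_1+1)$.
The region inside is
\[
P=\{(x,y):y_0\leq y<y_1,\ \ i-1+w(y)\leq x<i+1\},
\]
and $Q$ is the rest of the plane.
The sides are pinched at the points of $Z_0=\{i-1,i+1\}\times H$.
Let $Z$ consist of $Z_0$ and the center of $b$.

\emph{Separation.}
Put $g(y)=\min\{1,\dist(y,H)\}$, where the distance to the empty set is
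infinite.
A fringe row lies within twice its height of the limiting line of the fringe, so
$w\geq g/2$.
Let $z=(x,y)\in P$ and $z'=(x',y')\in Q$, and put $t=|z-z'|$.
There are three cases.
If $x'<i-1$, then $t\geq x-(i-1)\geq w(y)\geq g(y)/2$.
If $y_0\leq y'<y_1$ and $x'\geq i+1+w(y')$, then $t\geq i+1-x$, and also
$t\geq g(y')/2\geq(g(y)-t)/2$, so that $t\geq g(y)/3$.
Otherwise $z'$ lies below the floor, above the ceiling, or has $x'\geq i+2$, and
then $t\geq1$.
In every case
\[
t\geq\tfrac13\min\{1,\dist(z,Z_0)\}.
\]
Every point of $P$ is within distance $3$ of the center of $b$.
Hence $t\geq\dist(z,Z)/9$, and $P$ is separated from $Q$.

Now let $z\in\Omega\setminus\Sigma$.
If $z$ lies in a side, then $\dist(z,\Sigma)=w(y)=\dist(z,Z_0)$.
If it lies in the floor or the ceiling, then $\dist(z,\Sigma)\geq1$ and
$\dist(z,Z_0)\leq2$.
So $\Omega\setminus\Sigma$ is separated from $\Sigma$.

\emph{Property a).}
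The inclusion for $b$ is clear.
For $\chi\geq5$ we have $P\cup\Omega=\nb(b)$.
For $\chi\leq4$, the boxes of $F'(b)$ lie in rows $0$ to $2$ if $\chi\leq3$, and
in rows $0$ to $3$ if $\chi=4$. So they lie in $\Sigma$.
Each of them is in column $i\pm2$, or else $\chi\geq3$ and it is in row $0$,
below the floor. So they lie in $Q$.

\emph{Properties b) and c).}
In a row of height $w\leq1/2$ that crosses the sides, each side occupies exactly
one square of that row, in an even column.
Thus $\Omega\cap\Sigma$ is the union of the following squares.
\begin{itemize}
\item
$\chi=2$: two boxes of color $1$ in row $1$, and two squares of color $1$ in
each row of the two fringes.
\item
$\chi=3$: three boxes of colors $1,2$ in the floor, and two squares of color $1$
in each row of the upper fringe.
\item
$\chi=4$: three boxes of colors $1,2$ in the floor, two boxes of color $3$ in
row $2$, two squares of color $3$ in $3^-$, and two squares of color $1$ in
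$3^+$ and in each row of its upper fringe.
\item
$\chi=5$: six boxes of colors at most $4$ in the floor and the ceiling, two
squares of color $3$ in $3^-$, and two squares of color $1$ in $3^+$.
\item
$\chi=6$: the eight neighbors of $b$.
\end{itemize}
The squares of level at most $L$ in this list are maximal boxes of $D$.
At most $4L$ of them lie in fringes, and there are at most ten others.
Every other maximal box of $D$ is disjoint from the wall and lies in $P$ or in
$Q$, because within its row the wall follows the grid lines.
The squares of level greater than $L$ lie in at most two leaves on each side.
\end{proof}

We can now assemble the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{t:main}]
We show by induction over the boxes that a) holds, and that an acceptable ID in
stage $s$ gives
\begin{equation}\label{e:induct}
d_b\leq\Theta^s\delta .
\end{equation}
At most $N$ boxes have $R_c\neq\{0\}$.
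So as long as \eqref{e:induct} has held, Lemma~\ref{l:basic} c) shows that at
any time up to the end of stage $s$,
\begin{equation}\label{e:error}
\|\tilde A-A\|\leq4N\tau^{2L+2}\Theta^s\delta\leq\frac{\eps}{2\kappa}.
\end{equation}
In particular $\tilde A$ is coercive, and the pivots are invertible by
Lemma~\ref{l:closed}.

Let $b$ have color $\chi$ and belong to stage $s$.
From now on $\tilde A$ denotes the matrix \eqref{e:backward} at the
\emph{beginning} of that stage.
Then
\[
\|\tilde A-A\|\leq\eta:=4N\tau^{2L+2}\Theta^{s-1}\delta .
\]
The rows of $M_b$ that do not come from $F'(b)$ are rows of $\Phi_b$, of
$A[F(b),b]$, or of $A^*[F(b),b]$.
By (H1), the matrix formed by these rows has norm at most $2\delta$ on
$\ker\Phi_b$.
If $\chi=1$, there are no other rows, and so
$\sigma_{k_1+1}(M_b)\leq2\delta$.

Let $\chi\geq2$, and take $D$, $P$, $Q$, $\Omega$ and $\Sigma$ from
Lemmas~\ref{l:stack} and~\ref{l:wall}.
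By \eqref{e:fill}, Lemma~\ref{l:basic} b) and Lemma~\ref{l:closed}, the block
$A_b[F'(b),b]$ is a submatrix of
\[
S_{W_D}(\tilde A)[Q\cap\Sigma,P\cap\Sigma].
\]
The space $W=W_D+\C^{\Omega\cap\Sigma}$ has the form required in
Lemma~\ref{l:cut}, by Lemma~\ref{l:wall} b).
A maximal box $c\subseteq\Omega$ of $D$ contributes $\#\sk_c$ to the codimension
of $W_D$ in $W$.
All these boxes were visited earlier, so by Lemma~\ref{l:wall} b) and c) this
codimension is at most
\[
m=4Lk_1+10k_{\chi-1}+4r .
\]
By \eqref{e:enlarge} and Lemma~\ref{l:cut}, we conclude that
\[
\sigma_{2\rho+m+1}\bigl(A_b[F'(b),b]\bigr)\leq10\kappa^4(\eta+N\delta).
\]
The same bound holds for $A_b^*$, since the hypotheses and the algorithm are
invariant under taking adjoints.
Now
\[
r+2(2\rho+m)=k_*+20k_{\chi-1}\leq k_\chi .
\]
Hence, for every color,
\[
\sigma_{k_\chi+1}(M_b)\leq2\delta+20\kappa^4(\eta+N\delta)
\leq102\,\kappa^4N\tau^{2L+2}\Theta^{s-1}\delta
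\leq\frac{\Theta^s\delta}{3\tau}.
\]
The matrix $M_b$ has at most $\min\{N,4k\}=\tau-1$ columns.
So by \eqref{e:id}, the ID with target rank $k_\chi$ is acceptable, which proves
a).

For any acceptable ID, and for $x\in R_b$, we have
$\|M_bx\|\leq\frac13\Theta^s\delta\|x\|$.
Outside the ring, the rows of $A_b[F(b),b]$ are rows of $A$.
Therefore (H1) gives
\[
\|1_{F(b)}A_bx\|\leq\|A_b[F_2(b),b]x\|+\|\Phi_bx\|+\delta\|x\|
\leq\bigl(\tfrac23\Theta^s+1\bigr)\delta\|x\|,
\]
and likewise for the adjoint.
This is \eqref{e:induct}, and the induction is complete.

Part b) follows from \eqref{e:error} at termination, since then
$\|\tilde A^{-1}\|\leq2\kappa$.
For c), note that at most $N(L+1)$ boxes are nonempty.
When $b$ is visited, each box of its level holds at most $4k$ active indices.
The visit reads only $\Phi_b$ and the blocks within $\nb(b)\cup F_2(b)$, and it
modifies only the blocks within $\nb(b)$.
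Entries that have not been modified are taken from $A$ when they are needed.
So a visit costs $O(k^3\log k)$ operations and $O(k^2)$ evaluations.
The factors that it produces have $O(k\dim R_b)$ entries, and
$\sum_b\dim R_b=N$.
\end{proof}

\section{Far-field ranks of the inverse}\label{s:inverse}

We first show that (H2) cannot be dispensed with.

\begin{theorem}\label{t:converse}
Let $A$ satisfy \eqref{e:coercive}.
Suppose that Algorithm~\ref{a:rss}, run in the order of \S\ref{s:rank} with any
IDs, ends with $\|A-\tilde A\|\leq\eta\leq1/(2\kappa)$.
Suppose also that every leaf and every skeleton has at most $k$ indices.
Then, with an absolute integer constant $C$,
\[
\sigma_{C(L+1)k+1}\bigl(B[F(b),b]\bigr)\leq2\kappa^2\eta
\]
for every box $b$, where $B$ is any of $A$, $A^{-1}$ and their adjoints.
\end{theorem}

\begin{proof}
We have $\|A^{-1}-\tilde A^{-1}\|\leq2\kappa^2\eta$.
So it suffices to bound the exact ranks of the far-field blocks of $\tilde A$
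and $\tilde A^{-1}$.
We will write each of these matrices as a sum of terms indexed by the boxes $c$,
where the term of $c$ has rank at most $4k$, and has its rows and columns within
eleven side lengths of $c$.
Such a term can meet the block $[F(b),b]$, or its transpose, only if the side of
$c$ is at least $1/23$ of the side of $b$, and $c$ is within eleven of its side
lengths from $b$.
There are $O(1)$ such boxes on each level, so the theorem will follow.

For $\tilde A$ we use $\tilde A=\sum_cU_c$.
For the inverse, let $G_c$ and $G_c^+$ be the matrices
$G_{W_{\mathcal V}}(\tilde A)$, with $\mathcal V$ taken just before and just
after the visit to $c$.
Then $\tilde A^{-1}=\sum_c(G_c^+-G_c)$.
By \eqref{e:enlarge}, the range of the term of $c$ consists of the vectors
$x-G_c\tilde Ax$ with $x\in R_c$, so its rank is at most $4k$.

Let $D$ be the smallest closed set that contains all earlier boxes touching $c$.
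We have $U_{c'}x=0$ for each earlier box $c'\notin D$.
Lemma~\ref{l:closed}, applied to $D$ and to the set of all boxes before $c$,
shows that the two Schur complements of $\tilde A$ agree on $x$.
By \eqref{e:energy}, this means that
$G_c\tilde Ax=G_{W_D}(\tilde A)\tilde Ax\in W_D$.
Every member of $D$ is joined to $c$ by a chain of touching boxes with strictly
decreasing stages.
Apart from $c$, such a chain has at most five boxes on the level of $c$, and at
most six on each finer level.
So it stays within $5+6(\frac12+\frac14+\cdots)=11$ side lengths of $c$.
This locates the rows of the term, and the same argument for the adjoint locates
its columns.
\end{proof}

We now turn to examples in which the hypotheses of Corollary~\ref{c:polylog} can
be verified.
For well conditioned matrices, (H2) follows from (H1) by the polynomial
approximation argument that \citet{DMS84} used for band matrices.

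\begin{proposition}\label{p:second}
Let $A$ satisfy \eqref{e:coercive} and \emph{(H1)}, with
$\sqrt N\delta\leq1/(2\kappa)$.
Then for every integer $m\geq1$ and every box $b$,
\[
\sigma_{36m^3r+1}\bigl(A^{-1}[F(b),b]\bigr)
\leq2\kappa e^{-m/(2\kappa^2)}+m^2\sqrt N\delta ,
\]
and the same holds for the adjoint.
\end{proposition}

\begin{proof}
Choose $h$ with $m\leq2^h<2m$.
If there are fewer than $h$ levels below $b$, then $b$ holds at most $4m^2r$
points, and there is nothing to prove.
Otherwise, tile $\nb(b)$ with the at most $36m^2$ boxes $c$ that are $h$ levels
finer than $b$.
Form $\hat A$ by replacing each block $A[F(c),c]$ with its best approximation of
rank $r$, and form $A^0$ by deleting these blocks.
Then $\|A-\hat A\|\leq\sqrt N\delta$ and $\rank(\hat A-A^0)\leq36m^2r$.

Let $p(x)=\kappa^{-1}\sum_{n<m}(1-x/\kappa)^n$.
By \eqref{e:coercive} we have $\|I-A/\kappa\|\leq1-1/(2\kappa^2)$, and hence
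$\|I-\hat A/\kappa\|\leq1$.
It follows that $\|A^{-1}-p(\hat A)\|$ is at most the stated bound.
Horner's rule shows that $\rank(p(\hat A)-p(A^0))\leq36m^3r$.
Within $\nb(b)$, each multiplication by $A^0$ enlarges a support by at most one
layer of small boxes.
Therefore $p(A^0)[F(b),b]=0$.
\end{proof}

\begin{remark}[Equations of the second kind]
Consider a discretization of a planar integral equation on quasi-uniform points,
with an asymptotically smooth kernel, and suppose that it is uniformly bounded
and coercive.
Polynomial interpolation of the kernel gives (H1) with $r=O(\log^2(N/\delta))$.
By Proposition~\ref{p:second} with $m=O(\log(N/\delta))$,
Corollary~\ref{c:polylog} applies with $q=5$.
\end{remark}

For the other two examples we use the following results of \citet{FMP15,FMP16}.
Let $K$ be one of these Galerkin matrices, on a shape regular and quasi-uniform
mesh:
\begin{enumerate}[(i)]
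\item
the stiffness matrix of $-\operatorname{div}(a\nabla u)$ with Dirichlet
conditions on a polygon in $\R^d$, $d=2$, for continuous piecewise linears, where
$a$ is measurable, bounded, symmetric and uniformly positive definite;
\item
the matrix of the simple layer operator of the Laplacian on the boundary of a
Lipschitz polyhedron in $\R^d$, $d=3$, for piecewise constants.
\end{enumerate}
Call two sets of basis functions \emph{admissible} if their supports lie in two
cubes whose diameters do not exceed their distance.
Then for every integer $j\geq1$, the block of $K^{-1}$ belonging to an admissible
pair is within $CN^C2^{-j}$ of a matrix of rank at most $Cj^{d+1}$.
Here $C$ does not depend on $N$, $j$ or the pair.
In both cases $K$ is positive definite with condition number $N^{O(1)}$, and we
take $A=K/\|K\|$.

\begin{remark}[Finite elements]
In case (i), scale the polygon into the root, let $z_n$ be the nodes, and take
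the side of the leaves to be a large fixed multiple of the mesh size.
Then the far-field blocks of $A$ vanish.
The part of $F(b)$ in the root is a union of $O(L)$ boxes, each at least as large
as $b$, and at a distance from $b$ at least equal to its own side.
Subdividing these boxes and $b$ a fixed number of times, we split the block
$[F(b),b]$ into $O(L)$ admissible blocks, unless $b$ holds only $O(1)$ points.
So (H2) holds with $r=O(L\log^3(N/\delta))$, and Corollary~\ref{c:polylog}
applies with $q=4$.
\end{remark}

\begin{remark}[Boundary elements]
In case (ii), project the surface orthogonally along a direction that is not
parallel to any face, and scale the image into the root.
Let $z_n$ be the projected centroids of the elements, and choose the leaves as
before.
Several faces may lie over the same box.
However, their number is bounded, the projection is bi-Lipschitz on each of
them, and it does not increase distances.
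Interpolating the kernel on each face gives (H1) with $r=O(\log^2(N/\delta))$.
Splitting the clusters by faces as well as by boxes, we get (H2) as above, with
$r=O(L\log^4(N/\delta))$.
So Corollary~\ref{c:polylog} applies with $q=5$, if the Galerkin entries are
available at polylogarithmic cost.
\end{remark}

\section{Concluding remarks}

We have shown that, on a quadtree and in a suitable order, the fill-in of strong
recursive skeletonization does not destroy the low-rank structure of a coercive
matrix.
The skeleton sizes are at most $O(L)$ times the far-field ranks of the matrix and
its inverse, taken at a higher accuracy.
Conversely, those ranks are at most $O(L)$ times the skeleton sizes.
Our constants and logarithmic exponents are far larger than experiments suggest,
and we have made no attempt to optimize them.

The following questions are not settled here.
\begin{itemize}
\item
Do the bounds hold in other orders, such as the lexicographic order or the
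four-color parity order?
Our proof needs walls of smaller color, and we do not know how to find them for
these orders.
\item
Do they hold for octrees?
There the walls would be pinched along curves, and Lemma~\ref{l:whitney} would
lose a power of $N$.
\item
Can the same tolerance be used in all stages?
We let the tolerance grow so that it stays above the truncation errors of the
earlier stages.
\item
Can coercivity be replaced by a pivoting strategy, so as to cover indefinite
problems?
\item
Can the logarithmic factors in $N$ be removed from the total cost?
\end{itemize}

\end{document}
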